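# Approximating movement to independence

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the problem of moving $n$ points in the plane to pairwise distance at least one so that the maximum movement is minimized. An additive approximation has been known since 2007, but it gives no bounded ratio when the optimum is small. We obtain three results, where $\Delta$ is the diameter of the input.

(1) An LP-based algorithm with ratio $O(\sqrt\Delta)$.

(2) An algorithm with ratio $O(n^{1/3})$ for arbitrary point sets, which uses a second linear program.

(3) A proof that the ratios $\Delta^{1/2-\varepsilon}$ and $n^{1/4-\varepsilon}$ are NP-hard to achieve, for every $\varepsilon>0$.

In particular, the problem has no constant-factor approximation unless P = NP, and the exponent in (1) is optimal. Both algorithms rest on the technique of Dumitrescu and Jiang, which replaces distances by projections and optimizes these by linear programming. The lower bound shows that the quadratic error of this replacement is a real obstacle.

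## 1 Introduction

A set of points in the plane is *independent* if all its pairwise distances are at least 1. In the problem of *movement to independence* we are given points $p_1,\dots,p_n$, and we seek independent points $q_1,\dots,q_n$ that minimize $\max_i|p_iq_i|$. Equivalently, we must remove the overlaps among $n$ congruent disks while displacing each of them as little as possible. The problem was introduced by Demaine et al. [5], and Dumitrescu and Jiang [8] proved that it is NP-hard.

We fix some notation. The input has rational coordinates. OPT is the optimal movement, and $\Delta$ is the larger of 1 and the diameter of the input. A point set has *defect* $\delta$ if its pairwise distances are at least $1-\delta$. We write $\langle\cdot,\cdot\rangle$ for the dot product.

The basic known algorithm, which we call LATTICE, is due to Demaine et al. [5]. It runs in polynomial time and finds a solution with movement at most
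$$\mathrm{OPT}+1+1/\sqrt3. \tag{1}$$
Its ratio is constant when OPT is bounded away from zero. But OPT can be arbitrarily small, and then the ratio is unbounded, as pointed out in [7]. Further approximation algorithms appear in [8]. To our knowledge, it has remained open whether a constant ratio is attainable on all inputs.

Our first algorithm is a direct application of the method that Dumitrescu and Jiang [7] developed for dispersion in disks. Each point is confined to a small polygon, each distance is replaced by its projection on the line through the two centers, and the resulting linear program is solved.

**Theorem 1.** *Movement to independence has a polynomial-time approximation algorithm with ratio $O(\sqrt\Delta)$.*

A second round of projections, followed by a local zigzag, removes the dependence on the diameter.

**Theorem 2.** *Movement to independence has a polynomial-time approximation algorithm with ratio $O(n^{1/3})$.*

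Our main result answers the constant-factor question in the negative and shows that Theorem 1 is essentially best possible.

**Theorem 3.** *For every fixed $\varepsilon\in(0,1/8)$, it is NP-hard to distinguish instances with $\mathrm{OPT}\le n^{-1/4+\varepsilon}$ from instances with $\mathrm{OPT}\ge n^{-\varepsilon}$, even when $\Delta=O(\sqrt n)$. Consequently, for every $\varepsilon>0$, it is NP-hard to approximate OPT within $n^{1/4-\varepsilon}$ or within $\Delta^{1/2-\varepsilon}$.*

Theorem 3 also rules out a guarantee of the form $O(\mathrm{OPT}^\gamma)$, for any fixed $\gamma>0$.

**Related work.** The following results are the closest to ours.

1. Demaine et al. [5] studied movement towards several other goals. For minimizing the maximum movement to connectivity in a graph, Berman et al. [2] later found a constant-factor approximation.

2. On a line or a cycle, movement to independence can be solved exactly; Li and Wang [11] gave linear-time algorithms for sorted input. Fomin et al. [9] studied a parameterized planar version in which few points may move. Hanaka et al. [10] considered moving objects so that their intersection graph becomes connected or locally dense.

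3. Linearized non-overlap constraints and equilibrium stresses are standard tools in the theory of jammed packings; see Connelly [4] and Donev et al. [6]. Our lower bound uses such a stress, together with de Bruijn's duality between line arrangements and tilings [3] and the Motzkin–Straus theorem [12].

## 2 A simple LP-based approximation algorithm

This section describes algorithm **A1** and proves Theorem 1. If all points move by at most $r$, then a distance close to 1 differs from its projection by only $O(r^2)$. A linear program therefore reduces the defect to $O(r^2)$, and a dilation removes the rest.

Assume that the input is not independent. Put $r_0=\frac12\max_{i\ne j}(1-|p_ip_j|)$, so that $0<r_0\le\mathrm{OPT}$. For $r_0\le r\le 2^{-8}$, let $e_{ij}$ be the unit vector from $p_i$ towards $p_j$, and consider the following system in the displacements $u_i$:
$$\begin{cases}u_i\in[-r,r]^2, & 1\le i\le n,\\ |p_ip_j|+\langle u_j-u_i,e_{ij}\rangle\ge 1-4r^2, & i\neq j.\end{cases}\tag{LP1}$$

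**Lemma 1.** *If $\mathrm{OPT}\le r$, then LP1 is feasible. For every solution of LP1, the points $p_i+u_i$ have defect $4r^2$.*

*Proof.* The left-hand side of the second constraint is the projection of $(p_j+u_j)-(p_i+u_i)$ on $e_{ij}$. A projection does not exceed the length, which gives the second claim.

For the first claim, take the optimal displacements. The vector above has length at least 1, and its component orthogonal to $e_{ij}$ is at most $2r$. Its projection is at least $|p_ip_j|-2r\ge1-4r>0$. Hence the projection is at least $\sqrt{1-4r^2}\ge1-4r^2$. □

Algorithm **A1** has three steps.

1. Run LATTICE.
2. For every power of two $r\in[r_0,2^{-8}]$, solve LP1. If it is feasible, dilate the points $p_i+u_i$ about one of them by the factor $1/(1-4r^2)$.
3. Return the best solution found.

**Algorithm analysis.** If $\mathrm{OPT}>2^{-8}$, then (1) gives a constant ratio. Otherwise step 2 tries some $r$ with $\mathrm{OPT}\le r<2\,\mathrm{OPT}$, and obtains movement $O(r+r^2\Delta)$. Step 1 obtains movement $O(1)$. The ratio is thus
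$$O\bigl(1+\min\{r\Delta,\,1/r\}\bigr)=O(\sqrt\Delta).$$

**Precision.** The number of values of $r$ is polynomial in the input length. Here and in Section 3, we compute irrational quantities to polynomially many bits and relax the linear constraints by the rounding error. The output then has a defect that can be made smaller than $r/\Delta$. One more dilation removes it, at an extra movement of $O(r)$. Theorem 1 follows.

## 3 An approximation algorithm for arbitrary diameter

Algorithm **A2** is **A1** with the dilation replaced by the following procedure.

**Lemma 2.** *Let $q_1,\dots,q_n$ have defect $\delta\le10^{-4}$. In polynomial time they can be made independent with movement $O(n^{1/2}\delta^{3/4}+\delta^{1/2})$.*

A dilation stretches the set by $\delta$ in every direction. We will instead accept, around any given point, a stretch of order $\sqrt\delta$ in all directions but one. The pairs in the exceptional directions form chains, and these can be lengthened by a zigzag.

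Let $e_{ij}$ now be the unit vector from $q_i$ towards $q_j$. Call $i$ and $j$ *neighbors* if $|q_iq_j|\le1.1$. By the law of cosines, any two neighbors of $i$ subtend an angle of more than $53^\circ$ at $q_i$. Two neighbors $j,k$ of $i$ are *transversal at $i$* if $|\langle e_{ij},e_{ik}\rangle|\le0.9$. Since $2\arccos 0.9<53^\circ$, for each neighbor $j$ of $i$ at most one other neighbor is not transversal to $j$.

For displacements $u_i$, the *stretch* of a pair is the projection $s_{ij}=\langle u_j-u_i,e_{ij}\rangle$. With $M=7n^{1/2}\delta^{3/4}$, consider
$$\begin{cases}u_i\in[-M,M]^2, & 1\le i\le n,\\ s_{ij}\ge0, & i\ne j,\\ \dfrac{s_{ij}}{\delta}+\dfrac{s_{ik}}{9\sqrt\delta}\ge2,\quad & j,k\text{ transversal at } i.\end{cases}\tag{LP2}$$

**Lemma 3.** *LP2 is feasible.*

*Proof.* We use the theorem of Aurenhammer, Hoffmann and Aronov [1] on power diagrams with prescribed areas. It provides numbers $h_1,\dots,h_n$ such that each of the convex polygons
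$$K_i=\{y\in[-M,M]^2:\ \langle y,q_i\rangle-h_i\ge\langle y,q_j\rangle-h_j\text{ for all }j\}$$
has area $4M^2/n$. Let $u_i$ be the centroid of $K_i$, and let $w_i(e)$ be the width of $K_i$ in direction $e$.

A line orthogonal to $e_{ij}$ separates $K_i$ from $K_j$, and $e_{ij}$ points to the side of $K_j$. The centroid of a planar convex body is at distance at least a third of the corresponding width from each supporting line. Therefore $s_{ij}\ge w_i(e_{ij})/3\ge0$.

If $j,k$ are transversal at $i$, then the sine of the angle between $e_{ij}$ and $e_{ik}$ exceeds $0.43$. So $K_i$ lies in a parallelogram of area at most $w_i(e_{ij})w_i(e_{ik})/0.43$, and
$$s_{ij}s_{ik}\ \ge\ \frac{0.43}{9}\cdot\frac{4M^2}{n}\ \ge\ 9\delta^{3/2}.$$
The last constraint follows from the inequality between the arithmetic and geometric means. □

*Proof of Lemma 2.* Solve LP2 and put $q_i'=q_i+u_i$, so that $|q_i'q_j'|\ge|q_iq_j|+s_{ij}$. Call a pair of neighbors *weak* if $s_{ij}<\delta$, and *strong* if $s_{ij}>9\sqrt\delta$.

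Suppose that $ij$ is weak. By LP2, every neighbor transversal to $j$ at $i$ forms a strong pair with $i$. So at most two pairs of neighbors containing $i$ are not strong. In particular, the weak pairs form a graph of maximum degree two. Color it properly with $c_i\in\{0,1,2\}$, taking $c_i=0$ at isolated vertices.

For each non-isolated $i$, choose a unit vector $v_i$ such that $\langle v_i,q_i'-q_k'\rangle\ge0$ for the at most two neighbors $k$ for which $ik$ is not strong. This is possible because two closed half-planes bounded by lines through the origin share a ray. Move $q_i'$ by $2c_i\sqrt\delta\,v_i$, a distance of at most $4\sqrt\delta$. There are three kinds of pairs.

- Non-neighbors end at distance at least $1.1-8\sqrt\delta>1$.
- A strong pair ends at distance at least $1-\delta+9\sqrt\delta-8\sqrt\delta\ge1$.
- For any other pair, the vector $d=q_i'-q_j'$ changes by a vector $w$ with $\langle d,w\rangle\ge0$. Thus $|d+w|^2\ge|d|^2+|w|^2$. If the pair is not weak, then $|d|\ge1$. If it is weak, then $c_i\ne c_j$ gives $|w|\ge2\sqrt\delta$, and $(1-\delta)^2+4\delta\ge1$.

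Each point moves by at most $\sqrt2M+4\sqrt\delta$ in total. □

**The approximation ratio.** As before, we may assume that $\mathrm{OPT}\le r<2\,\mathrm{OPT}$ and $r\le2^{-8}$. Lemmas 1 and 2, with $\delta=4r^2$, give movement $O(r+n^{1/2}r^{3/2})$. Together with LATTICE, the ratio is
$$O\bigl(1+\min\{(rn)^{1/2},\,1/r\}\bigr)=O(n^{1/3}).$$
This establishes Theorem 2.

## 4 Hardness of approximation

We prove Theorem 3 by a reduction from CLIQUE. Let $H=(V,E)$ be a graph with $m$ vertices and at least $\binom k2$ edges, where $3\le k\le m$.

The instance is a slightly deformed piece of the triangular lattice with vacancies. It consists of rigid blocks, separated by thin seams that can shear. The shear angles are variables indexed by $V\cup E$, and the projections impose linear constraints on them. The quadratic error of the projections is the sum of the squared angles. The instance is compressed so much that this sum must be large, and only a $k$-clique makes it large enough.

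We use the following form of the Motzkin–Straus theorem [12]. If $H$ has no $k$-clique and $y_v\ge0$ for all $v\in V$, then
$$\sum_{vv'\in E}y_vy_{v'}\le\frac{k-2}{2(k-1)}\Bigl(\sum_{v\in V}y_v\Bigr)^2. \tag{2}$$

### 4.1 The construction

**A tiling.** Let $N$ be a multiple of 15, specified below. In the plane $x_1+x_2+x_3=0$, draw the lines $x_h\in\mathbb Z$ for $h=1,2,3$; these form *family $h$*. Delete the lines $x_3\equiv0\pmod N$. The integer points are called *nodes*, and they cut the lines into *segments*.

Take the dual of this arrangement, as in [3]. Each region becomes a point of $\mathbb C$, in such a way that crossing a segment of family $h$ in the direction of increasing $x_h$ adds $a_h=\exp(-2\pi\mathrm i h/3)$. Each segment becomes a unit edge. Each node becomes a tile: a rhombus with short diagonal $a_1+a_2$ if the node is on a deleted line, and a regular hexagon otherwise.

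The result is the honeycomb with some rows of parallel edges contracted. Its vertices and the centers of its hexagons together form a triangular lattice. We identify segments with edges, and nodes with tiles.

The tiling has two properties that we need.

- *Equilibrium.* At every vertex, the unit vectors along the incident edges sum to zero. Indeed, they are $a_1,a_2,a_3$, or their negatives, or $\pm a_1,\pm a_2$.
- *Closure.* Let $b_1=(0,1,-1)$, $b_2=(-1,0,1)$ and $b_3=(1,-1,0)$. Let $e_h^\pm$ be the segment leaving a given node in direction $\pm b_h$. Assign a vector $a_hz(e)$ to each edge $e$ of family $h$. These are the edge vectors of a placement of the vertices if and only if every tile satisfies
$$\sum_h a_h\bigl(z(e_h^+)-z(e_h^-)\bigr)=0, \tag{3}$$
where the term $h=3$ is omitted for a rhombus.

**Slots.** We will color some segments with elements of $V\cup E$. The remaining segments are *uncolored*, and have the formal color 0. A *slot* is a pair of colors $(\alpha,\beta)$, and will express the inequality $y_\alpha\le y_\beta$. Put $\nu=3m^2$, and create the following slots:

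- for each $v\in V$, two slots $(v,v)$ and $m-\deg v\ge1$ slots $(0,v)$;
- for each $f=vv'\in E$, the slots $(f,v)$, $(f,v')$, $(0,f)$, and $\nu$ slots $(f,f)$.

Number them $(\alpha_s,\beta_s)$ for $s=1,\dots,J$. Put $\xi_s=s+2Js^2$ and $N=90J^3$. A difference $\xi_s-\xi_{s'}$ with $s\neq s'$ has absolute value less than $3J^3$, and it determines $s-s'$ and $s^2-s'^2$. Hence these differences are nonzero and distinct modulo $N/15$.

**Coloring.** All congruences below are modulo $N$. For each slot $s$, give color $\alpha_s$ to the lines $x_1\equiv15\xi_s$, and color $\beta_s$ to the lines $x_2\equiv-15\xi_s$. Whenever $s\ne s'$ and $\alpha_s=\beta_{s'}\ne0$, give this color also to the lines $x_3\equiv15(\xi_{s'}-\xi_s)$.

The two lines of a slot cross at a rhombus, and all other rhombi have only uncolored edges. By the choice of the $\xi_s$, three colored lines meet at a node only if they have the same color. The numbers of lines of one color per period, in families 1, 2 and 3, are
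$$(2,\ m+2,\ 2m+2)\ \text{ for }v\in V,\qquad(\nu+2,\ \nu+1,\ \nu^2+2\nu+2)\ \text{ for }f\in E. \tag{4}$$
Their totals are $w_V=3m+6$ and $w_E=\nu^2+4\nu+5$.

Finally, at every node $x$ where three colored lines meet, install a *ring*. Remove the color from the six pieces joining $x$ to the points $x\pm5b_h$, and give it to the six sides of the hexagon spanned by these points. This preserves the number of segments of each color. The colored lines have coordinates divisible by 15, so a ring meets no other ring, no other colored line, and no deleted line.

Every tile is now of one of three kinds.

- A *plain* tile has no colored edge.
- In a *passage*, one or two pairs of opposite edges are colored, and the two edges of a pair have the same color.
- In a *fork*, three alternate edges have the same color and the others are uncolored. The forks are the corners of the rings.

**The point set.** Let $\rho=m^{-A}$, $t=m^{-B}$ and $L=t^{-2}$, where $A<B$ are large integer constants. For an assignment $y$ of angles in $\{0,t\}$ to the colors, with $y_0=0$, put $z(e)=\exp(\mathrm i y_c)$ on each edge $e$ of color $c$. Equation (3) holds at passages trivially, and at forks because $a_1+a_2+a_3=0$. So we obtain a placement of the vertices, in which the plain hexagons remain regular.

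Let $P(y)$ consist of the vertices of all tiles with $0\le x_1,x_2\le LN$, together with the centers of the plain hexagons among these tiles. We normalize it by putting one fixed vertex at the origin.

Let $y^0$ assign $t$ to $k$ arbitrary vertices and $\binom k2$ arbitrary edges of $H$, and 0 to all other colors. **The instance is $P(y^0)$.** It has $n=\Theta(N^2L^2)$ points and diameter $O(\sqrt n)$.

**Cells and routes.** The lines $x_1\equiv0$ and $x_2\equiv0$ cut the grid into half-open *cells*. We assign each segment to the cell containing its midpoint. A cell has $Nw_V$ edges of each vertex color and $Nw_E$ edges of each edge color.

Let $o_K$ be the point of cell $K$ with $x_1\equiv x_2\equiv7.25$. The two *routes* of $K$ go straight from $o_K$ to $o_K+(N,0,-N)$ and to $o_K+(0,N,-N)$. They avoid the rings. The first crosses one period of family 1 upwards and one period of family 3 downwards. The second does the same with families 2 and 3. Each route corresponds to a path of edges in the tiling.

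**Lemma 4.** *If $H$ has a $k$-clique, then $\mathrm{OPT}=O(Nt)$.*

*Proof.* Let $y$ assign $t$ to the vertices and edges of the clique, and 0 to all other colors. Then $y_\alpha\le y_\beta$ for every slot.

We check that $P(y)$ is independent. Tile edges have length 1, and so do the spokes from the center of a plain hexagon. The short diagonal of the rhombus of a slot has length $2\cos(\pi/3+(y_\alpha-y_\beta)/2)\ge1$, and the other short diagonals have length 1. Every remaining pair is at distance at least $\sqrt3$ in the undeformed lattice. The deformation extends to a piecewise linear map with derivative $I+O(t)$, so these pairs stay at distance more than 1.

By (4), the sum of the edge vectors along a route depends only on how many vertex colors and how many edge colors receive the angle $t$. So $P(y)$ and $P(y^0)$ have the same period vectors. The displacement between them is therefore periodic, and within one cell it is $O(Nt)$. □

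### 4.2 Local rigidity

From now on, suppose that some displacements $u$ of length at most $\rho$ make $P(y^0)$ independent. After the move, write the vector of an edge $e$ of family $h$ as $a_hz(e)$, where
$$z(e)=(1+g_e)\exp(\mathrm i\theta_e).$$
Then $0\le g_e=O(\rho)$ and $\theta_e=O(\rho)$. We call $g_e$ the *gap* of $e$. Let $\varphi_e\in\{0,t\}$ be the angle of $e$ before the move.

The notation $X\lesssim Y$ means $X\le m^{O(1)}Y$, with an exponent independent of $A$ and $B$. We choose $A$ so large that $\rho$ times any factor hidden in this notation is at most $1/16$.

The *window* of a cell $K$ is the union of the cells within a sufficiently large constant number of steps from $K$. A cell is *inner* if its window lies within the instance. All but $O(L)$ of the $L^2$ cells are inner. Let $S_K$ be the sum of the gaps in the window of $K$.

**Lemma 5.** *For every inner cell $K$ there are numbers $\omega$ and $y_c$, with $y_0=0$, such that*
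$$|\theta_e-\omega-y_c|\lesssim S_K$$
*for every edge $e$ of color $c$ in $K$ or in an adjacent cell. Moreover, $y_\alpha-y_\beta\lesssim S_K$ for every slot $(\alpha,\beta)$.*

*Proof.* Write $\theta\approx\theta'$ if $\theta-\theta'=O(S_K)$. We begin with three facts about single tiles in the window.

*(a) In a plain hexagon, all six edge angles agree up to $\approx$.* Let the sides have lengths $1+g_l$ and the spokes have lengths $1+\sigma_l\ge1$. By the law of cosines, the $l$-th angle at the center is
$$\frac\pi3+\frac{2g_l-\sigma_l-\sigma_{l+1}}{\sqrt3}+O\bigl(\rho(g_l+\sigma_l+\sigma_{l+1})\bigr).$$
These angles sum to $2\pi$, so $\sum\sigma_l=O(\sum g_l)$. All six triangles are thus equilateral up to $O(S_K)$, and (a) follows.

*(b) Let $j_h=\theta_{e_h^+}-\theta_{e_h^-}$. In a rhombus, $j_1\approx j_2\approx0$. In a hexagon, all three $j_h\approx0$ as soon as one of them, or the sum of two of them, is $\approx0$.* Indeed, (3) gives $|\sum a_hj_h|=O(S_K+\rho\max|j_h|)$, where $j_3=0$ for a rhombus. Also $|\sum a_hj_h|^2=\frac12\sum_{h<h'}(j_h-j_{h'})^2$. In each of the stated cases we get $\max|j_h|=O(S_K+\rho\max|j_h|)$, and the last term can be absorbed.

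*(c) If the three uncolored edges of a fork have angles that agree up to $\approx$, then so do its three colored edges.* By (3), the three unit vectors $a_h\exp(\mathrm i\theta_e)$ of the colored edges have sum $O(S_K)$. So their mutual angles are $2\pi/3+O(S_K)$.

Call a line or a node *main* if its defining coordinates are divisible by 5. All colored segments and all deleted lines lie on main lines. The main lines cut the grid into triangles of side 5. The six nodes inside such a triangle are plain hexagons, and they form a connected set. By (a), all their edges have a common angle up to $\approx$, which we call the angle of the triangle.

Consider two triangles with a common side, and a node on that side at distance 2 from one of its ends. The four segments that leave this node across the side belong to the two triangles. The corresponding two differences $j_h$ are, up to $\approx$, the difference of the angles of the triangles and its negative. By (b), the triangles have the same angle up to $\approx$. Call this local value $\omega'$. Again by (b), the two segments at this node along the side, if present, have the same angle up to $\approx$.

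Next consider the six nodes adjacent to a main node $x$. They are joined in a cycle by six segments. At each of the six nodes, each of the two cycle segments is opposite to a segment of angle $\approx\omega'$. By (b), if one of these two cycle segments has angle $\approx\omega'$, then so has the other, and the two segments along the main line agree too.

At least one of the six nodes is a plain hexagon or a rhombus, because some direction from $x$ is uncolored or deleted. At that node both cycle segments have angle $\approx\omega'$, by (a) or (b). Going around the cycle, we obtain the above conclusion at all six nodes.

Thus every segment off the main lines has angle $\approx\omega'$, and the five segments between two consecutive main nodes agree up to $\approx$. If these five are uncolored, then they bound plain hexagons, and their angle is $\approx\omega'$ as well. Every passage is a rhombus or has an uncolored pair of opposite edges. So by (b) and (c), the angle of a color is preserved up to $\approx$ through each passage and each fork.

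Each of these conclusions used a bounded number of steps. We now add the errors along paths of polynomial length. First, all uncolored edges in question have a common angle $\omega$, up to an error $\lesssim S_K$.

Second, fix a color $c\ne0$. A line of color $c$ in family 1 and a line of color $c$ in family 2 are joined by a ring whenever they come from different slots. Each line of color $c$ in family 3 passes through such a ring in every period. Family 1 has at least two slots of color $c$, and family 2 has the slot $(0,c)$, whose lines are joined to all lines of color $c$ in family 1. Hence any two edges of color $c$ in or next to $K$ are linked inside the window, through passages and forks, along a bounded number of lines. This defines $y_c$.

Finally, $K$ contains the rhombus of every slot. Let $e$ and $e'$ be adjacent edges of this rhombus in families 1 and 2. The short diagonal has length at least 1, so
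$$2\cos\bigl(\pi/3+(\theta_e-\theta_{e'})/2\bigr)\ge1-g_e-g_{e'}.$$
This gives $\theta_e-\theta_{e'}\le O(S_K)$, and the last claim follows. □

Let $d_K$ and $d_K'$ be the changes in the displacement $u$ between the endpoints of the two routes of $K$. Put $D_K=|d_K|+|d_K'|\le4\rho$.

**Lemma 6.** *If $H$ has no $k$-clique, then every inner cell $K$ satisfies*
$$\sum_{e\in K}(\theta_e^2-\varphi_e^2)+\frac{t^2}2\ \lesssim\ \rho S_K+D_K^2.$$

*Proof.* Take $\omega$ and $y_c$ from Lemma 5. Let $\mu=O(\rho)$ be the largest $|\theta_e|$ in $K$ and the adjacent cells, and put
$$\eta=S_K+D_K+t^2+\mu^2,\qquad X=\sum_{v\in V}y_v-kt,\qquad Y=\sum_{f\in E}y_f-\binom k2t.$$
Let $\Theta_h$ be the sum of $\omega+y_c-y_c^0$ over the lines of family $h$ in one period, where $c$ is the color of the line. By (4),
$$\begin{aligned}\Theta_1&=N\omega+2X+(\nu+2)Y,\\ \Theta_2&=N\omega+(m+2)X+(\nu+1)Y,\\ \Theta_3&=(N-1)\omega+(2m+2)X+(\nu^2+2\nu+2)Y.\end{aligned}$$

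We have $z(e)-\exp(\mathrm i\varphi_e)=\mathrm i(\theta_e-\varphi_e)+O(g_e+\mu^2+t^2)$. Summing along the routes,
$$|d_K-\mathrm i(a_1\Theta_1-a_3\Theta_3)|\lesssim\eta,\qquad|d'_K-\mathrm i(a_2\Theta_2-a_3\Theta_3)|\lesssim\eta.$$
The $\Theta_h$ are real and no two of the $a_h$ are parallel, so $|\Theta_h|\lesssim\eta$ for all $h$.

Now $\Theta_2-\Theta_1=mX-Y$, while $N\Theta_3-(N-1)\Theta_1$ is a combination of $X$ and $Y$ with positive integer coefficients. These two forms are linearly independent, and their coefficients are polynomially bounded integers. Hence $|X|,|Y|,|\omega|\lesssim\eta$.

Put $\tilde y_v=\max\{y_v,0\}$ for $v\in V$, and $\tilde y_f=\min\{\max\{y_f,0\},\tilde y_v,\tilde y_{v'}\}$ for $f=vv'\in E$. The slot inequalities of Lemma 5 give $|\tilde y_c-y_c|\lesssim\eta$. Thus $\sum_v\tilde y_v-kt\lesssim\eta$, and consequently $\mu\lesssim t+\eta$.

Since $\mu=O(\rho)$, the term $\mu^2$ of $\eta$ can be absorbed into the left-hand side, which leaves $\mu\lesssim t+S_K+D_K$. As $S_K+D_K\lesssim\rho$, it follows that
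$$\eta\lesssim S_K+D_K+t^2. \tag{5}$$

In the rest of the proof we omit errors that are $\lesssim t\eta+\eta^2$. Then $\sum_v\tilde y_v^2\le k^2t^2$. Since $\tilde y_f^2\le\tilde y_v\tilde y_{v'}$, inequality (2) gives
$$\sum_{f\in E}\tilde y_f^2\le\frac{k-2}{2(k-1)}k^2t^2\le\Bigl(\binom k2-\frac12\Bigr)t^2.$$
On the other hand, $\sum_{e\in K}\varphi_e^2=N\bigl(w_Vk+w_E\binom k2\bigr)t^2$. Therefore
$$\sum_{e\in K}(\theta_e^2-\varphi_e^2)\le N\Bigl(w_Vk^2-\frac{w_E}2\Bigr)t^2\le-t^2,$$
because $w_E>9m^4\ge2w_Vm^2+2$.

By (5), the omitted error is $\lesssim\rho S_K+D_K^2+tD_K+t^3$. The hidden factor times $tD_K+t^3$ is at most $t^2/2+m^{O(1)}D_K^2$, by the inequality of the means and $t\le\rho$. The lemma follows. □

### 4.3 Summing over the cells

**Lemma 7.** *If $H$ has no $k$-clique, then $\mathrm{OPT}>\rho$.*

*Proof.* Suppose otherwise, and keep the notation of Section 4.2. Let $S$ be the sum of all gaps in the instance. The sum of $S_K$ over the inner cells is $O(S)$.

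We first bound the $D_K$. Along a row of inner cells, write $d_l=u_{l+1}-u_l$, where the $u_l$ are the displacements at the ends of the consecutive routes. Summation by parts gives
$$\sum_l|d_l|^2\le\rho\sum_l|d_l-d_{l-1}|+O(\rho^2).$$
Corresponding edges of consecutive routes have the same color and the same $\varphi_e$. So Lemma 5 gives $|d_l-d_{l-1}|\lesssim S_K$, where $K$ is the $l$-th cell. The same argument applies to $d'$ along the columns. Hence
$$\sum_{K\text{ inner}}D_K^2\lesssim\rho S+\rho L. \tag{6}$$

Next we add up projections. For an edge $e$ of family $h$, the number $\operatorname{Re}z(e)-\cos\varphi_e$ is the projection on $a_h$ of the relative displacement of its endpoints. In the sum over all edges, each interior vertex cancels, by the equilibrium property. There are $O(NL)$ boundary vertices, so
$$\sum_e\bigl(\operatorname{Re}z(e)-\cos\varphi_e\bigr)\lesssim\rho L.$$
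We have $\operatorname{Re}z(e)\ge1+g_e/2-\theta_e^2/2$ and $\cos\varphi_e\le1-\varphi_e^2/2+t^4$. Therefore
$$S-\sum_e(\theta_e^2-\varphi_e^2)\lesssim\rho L+t^4L^2. \tag{7}$$

The edges outside the inner cells contribute $\lesssim\rho L$ to the sum in (7). Apply Lemma 6 to the inner cells, of which there are at least $L^2/2$, and use (6). We obtain
$$S+\frac{t^2L^2}4\ \lesssim\ \rho S+\rho L+t^4L^2.$$
Here $t^2L^2=L$, and $t^4L^2=t^2L\le\rho L$. By the choice of $A$, this gives
$$S+\frac L4\le\frac S{16}+\frac L8,$$
which is impossible since $S\ge0$. □

**The gap.** Round the points of the instance to rational points within distance $t$. This changes OPT by at most $t\le\rho/2$. For constant $A$ and $B$, the reduction takes polynomial time.

Recall that $n=\Theta(N^2t^{-4})$, and that $N=m^{O(1)}$ and $A$ do not depend on $B$. If $H$ has a $k$-clique, then $\mathrm{OPT}=O(Nt)=O(N^{3/2}n^{-1/4})$ by Lemma 4. Otherwise $\mathrm{OPT}\ge m^{-A}/2$ by Lemma 7. For $B$ sufficiently large in terms of $\varepsilon$, the first bound is at most $n^{-1/4+\varepsilon}$ and the second is at least $n^{-\varepsilon}$. Since $\Delta=O(\sqrt n)$, all claims of Theorem 3 follow.

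## 5 Summary

For movement to independence in the plane, we have obtained the following bounds. The lower bounds hold for every $\varepsilon>0$, unless P = NP.

- In terms of the diameter: **A1** has ratio $O(\sqrt\Delta)$, and $\Delta^{1/2-\varepsilon}$ cannot be achieved.
- For inputs of diameter $O(\sqrt n)$: **A1** has ratio $O(n^{1/4})$, and $n^{1/4-\varepsilon}$ cannot be achieved.
- For arbitrary inputs: **A2** has ratio $O(n^{1/3})$, and $n^{1/4-\varepsilon}$ cannot be achieved.

The first two exponents are tight. In the third case we have not determined the exact exponent, which lies between $1/4$ and $1/3$.
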